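\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial_\alpha}

\begin{document}
\title[The fiber lay down process under weak turbulence]{The optimal rate of
geometric ergodicity for the fiber lay down process on a moving belt under weak
turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fiber lay down process with belt speed $\kappa<1$ and small noise
amplitude $\sigma$. For a class of potentials containing all Gaussian ones, we
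prove convergence in total variation to the (non-explicit) stationary law at rate
at least $c\sigma^2\exp(-C\kappa/\sigma^2)$. Explicit rates were known only for
$\kappa=O(\sigma^2)$. The bound is optimal for this class, up to the constants:
arbitrarily close to any radial potential there are potentials with mixing time at
least $c\sigma^{-2}\exp(c\kappa/\sigma^2)$. An arbitrarily slow belt can therefore
change the mixing time from polynomial to exponential in $1/\sigma$. The proof
combines entropy estimates with a gradual artificial increase of the noise.
\end{abstract}
\maketitle

\section{Introduction and Notation}
In the production of nonwoven textiles a fiber is spun at constant speed, swirled
by turbulent air and deposited on a conveyor belt. A standard model for the point
of deposition $\xi_t\in\R^2$ and the direction $\alpha_t\in\mathbb S_1$ of the
fiber was introduced in \cite{GKMW} and extended to a moving belt in \cite{BGKMW}.
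It reads
\begin{equation}\label{sde}
\begin{split}
d\xi_t&=\bigl(\tau(\alpha_t)+\kappa e_1\bigr)\,dt,\\
d\alpha_t&=-\nabla\varphi(\xi_t)\cdot\tau(\alpha_t)^\perp\,dt+\sigma\,dB_t .
\end{split}
\end{equation}
Here $\tau(\alpha)=(\cos\alpha,\sin\alpha)$,
$\tau(\alpha)^\perp=(-\sin\alpha,\cos\alpha)$, $e_1=(1,0)$, and $B$ is a real
Brownian motion. The potential $\varphi$ describes the coiling of the fiber,
$\sigma>0$ is the strength of the turbulence, and $\kappa\in[0,1)$ is the ratio of
belt speed to spinning speed. With $\eps=\sigma^2/2$, the process
$X_t=(\xi_t,\alpha_t)$ on $S=\R^2\times\mathbb S_1$ has generator
\[
L_\eps=Z+\eps\pa^2,\qquad
Z=(\tau+\kappa e_1)\cdot\nabla_\xi-(\nabla\varphi\cdot\tau^\perp)\pa .
\]
We write $P_t=P_t^\eps$ for its transition kernel and $x=(\xi,\alpha)$ for points
of $S$. The speed with which $X$ forgets its initial state serves as a criterion
for the quality of the web \cite{GKMS}. One therefore wants to know how this speed
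depends on $\sigma$ and $\kappa$.

On a resting belt the measure $\mu=e^{-\varphi(\xi)}d\xi\,d\alpha$, which we
normalize to have mass one, is invariant for every $\sigma$. Grothaus and Klar
\cite{GK} estimated the convergence of time averages. Kolb, Savov and W\"ubker
\cite{KSW11} proved geometric ergodicity for eventually radial potentials, and
raised the questions of the moving belt and of the influence of $\sigma$ on the
rate. Dolbeault, Klar, Mouhot and Schmeiser \cite{DKMS} obtained an explicit rate
in $L^2(\mu)$, which is of order $\sigma^2$ for small $\sigma$.

For $\kappa>0$ no formula for an invariant law is known. Geometric ergodicity was
proved in \cite{KSW13} for certain potentials with $|\nabla\varphi|\to\infty$, but
without information on the rate. Bouin, Hoffmann and Mouhot \cite{BHM} pointed out
this gap and derived an explicit rate by treating the belt as a perturbation. The
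belt term must then be absorbed by a dissipation of order $\sigma^2$, so that for
weak turbulence their method covers only $\kappa=O(\sigma^2)$. We know of no
quantitative result for $\kappa\gg\sigma^2$, and in particular of none for a fixed
belt speed as $\sigma\to0$.

We give a bound that covers this whole range, and we show that it is optimal. Our
standing hypothesis is the following.
\begin{itemize}
\item[\textbf{A)}] The potential $\varphi\in C^\infty(\R^2)$ has bounded Hessian.
Outside a compact set $\varphi=\Phi\circ N$, where $\inf\Phi'>0$ and $N$ is smooth,
positive and positively homogeneous of degree one on $\R^2\setminus\{0\}$.
\end{itemize}
Examples are all positive definite quadratic forms, the potentials
$(1+|\xi|^2)^{s/2}$ with $1\le s\le2$, and all smooth compactly supported
modifications of these. Fix $\kappa_1<1$. Theorem \ref{t:main} states that for
small $\sigma$ and all $\kappa\in[0,\kappa_1]$ there is a unique invariant law
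$\nu$, and that
\begin{equation}\label{e:main}
\|P_t(x,\cdot)-\nu\|_{TV}\le3\exp\bigl(-\lambda_*(t-C|\xi|)\bigr),
\qquad \lambda_*=c\,\sigma^2e^{-C\kappa/\sigma^2},
\end{equation}
where $c,C>0$ depend only on $\varphi$ and $\kappa_1$. The first time
$T_{\rm mix}(x)$ at which the left side is at most $1/4$ thus satisfies
\[
T_{\rm mix}(x)\le C|\xi|+C\sigma^{-2}e^{C\kappa/\sigma^2}.
\]
The exponential factor might look like a defect of the proof, but it is not. By
Theorem \ref{t:slow}, arbitrarily close to each radial potential there is a
potential, together with two fixed points $x_\pm\in S$, for which
\[
\max_\pm T_{\rm mix}(x_\pm)\ge c\,\sigma^{-2}e^{c\kappa/\sigma^2}
\]
for all small $\kappa$ and $\sigma$. So the threshold $\kappa\approx\sigma^2$ of
the perturbative theory marks a real change of behavior, and no polynomial rate can
hold for all these potentials on a moving belt.

The mechanism is easy to describe. For $\kappa=\sigma=0$ the flow preserves $\mu$
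and has no attractors. The belt compresses $\mu$ at rate $\kappa\partial_1\varphi$.
This can make a coiling motion attracting in both senses of rotation, and the fiber
then keeps its handedness for an exponentially long time. The content of
\eqref{e:main} is that nothing worse can occur, although the noiseless dynamics may
be chaotic, has unbounded orbits and has attractors that we do not know.

To prove \eqref{e:main} we follow the law of an auxiliary process whose noise is
raised step by step from $\eps$ to a multiple of $\eps+\kappa$. Its relative
entropy with respect to the true law is controlled by a Fisher information, and the
same Fisher information is what the auxiliary process dissipates. Raising the noise
in a single step would lose logarithmic factors in the exponent. Raising it
dyadically gives a total cost of order $1+\kappa/\eps$.

Several ingredients are known. Entropy bounds between solutions of two
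Fokker--Planck equations are studied in \cite{BRS}. Our last step is the form of
Harris' theorem given in \cite{HM}. The exit estimate in Section \ref{s:slow} is an
elementary one of Freidlin--Wentzell type \cite{FW}. Exponentially small gaps for
reversible diffusions are analyzed in \cite{HKS}. Bedrossian and Liss \cite{BL}
obtained sharp small noise rates for another class of hypoelliptic equations when
noise and dissipation are balanced, which is the analogue of
$\kappa\approx\sigma^2$.

Section \ref{s:first} collects the entropy estimates and controls the excursions
of the process to infinity. Section \ref{s:geom} contains the proof of
\eqref{e:main}, and Section \ref{s:slow} the proof of its optimality. Standard
facts are recalled in the Appendix. We use
$\|\rho-\rho'\|_{TV}=\sup_E|\rho(E)-\rho'(E)|$ and write $\Ent(\rho|\pi)$ for
relative entropy. In Sections \ref{s:first} and \ref{s:geom} we assume A) and
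$\kappa\in[0,\kappa_1]$. Constants there, including those implicit in $\lesssim$,
depend only on $\varphi$ and $\kappa_1$.

\section{First Properties of the Process}\label{s:first}
Put $N(0)=0$ and rescale $N$ so that $|\nabla N|\le1$. By A), $N$ is comparable to
$|\xi|$, we have $|\nabla N|\ge n_0>0$ off the origin, and
\[
c|\xi|-C\le\varphi\lesssim1+|\xi|^2,\qquad|\nabla\varphi|\lesssim1+|\xi| .
\]
The noise in \eqref{sde} is additive and $|\dot\xi_t|\le2$. Hence there is a unique
global solution for every continuous driving path, and on bounded time intervals
the coefficients can be truncated outside a large ball. Call a law \emph{regular}
if it has a smooth compactly supported density. The fields $\pa$, $[\pa,Z]$ and
$[\pa,[\pa,Z]]$ span the tangent space, so $P_t(x,\cdot)$ is regular for $t>0$. If
$\rho_0$ is regular, then $\rho_t=\rho_0P_t^\eps$ is regular and solves the forward
equation classically. For such a solution we set
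\[
H(t)=\Ent(\rho_t|\mu),\qquad I(t)=\int\frac{|\pa\rho_t|^2}{\rho_t}\,dx,\qquad
m(t)=\int(1+|\xi|^2)\rho_t\,dx .
\]
We denote by $Q_t^\eps$ the kernel of \eqref{sde} with $\varphi=0$. It depends on
$\kappa$ only through the shift of $\xi$ by $\kappa te_1$.

\subsection{Entropy and Change of the Noise}
\begin{proposition}\label{p:balance}
If $\rho_0$ is regular and $\rho_t=\rho_0P^\eps_t$, then
\[
H(t)+\eps\int_0^tI(s)\,ds=H(0)+\kappa\int_0^t\!\!\int\partial_1\varphi\,\rho_s\,dx\,ds .
\]
\end{proposition}
\begin{proof}
We have $\operatorname{div}Z=\nabla\varphi\cdot\tau$. With
$\Theta_\delta(r)=(r+\delta)\log(r+\delta)-\delta\log\delta$, integration by parts
gives
\[
\frac d{dt}\int\Theta_\delta(\rho_t)=-\eps\int\frac{|\pa\rho_t|^2}{\rho_t+\delta}
-\int\bigl(\rho_t-\delta\log(1+\rho_t/\delta)\bigr)\nabla\varphi\cdot\tau .
\]
Integrate in time, let $\delta\downarrow0$, and add the time integral of
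$\frac d{dt}\int\varphi\rho_t=\int(\nabla\varphi\cdot\tau+\kappa\partial_1\varphi)\rho_t$.
\end{proof}

Path measures with different noise levels are mutually singular, but their one-time
marginals can be compared.

\begin{proposition}\label{p:change}
Let $\rho_0$ be regular and $\rho_t=\rho_0P_t^\eps$. Let either
$\tilde P=P^{\tilde\eps}$ and $u=0$, or $\tilde P=Q^{\tilde\eps}$ and
$u=\nabla\varphi\cdot\tau^\perp$. Then for every law $\pi$,
\[
\Ent(\rho_t|\pi\tilde P_t)\le\Ent(\rho_0|\pi)+\frac1{4\tilde\eps}\int_0^t\!\!\int
\Bigl|(\eps-\tilde\eps)\frac{\pa\rho_s}{\rho_s}+u\Bigr|^2\rho_s\,dx\,ds .
\]
\end{proposition}
\begin{proof}
The generator of $\tilde P$ is $\tilde L=Z+u\pa+\tilde\eps\pa^2$. For
$f\in C_c^\infty(S)$, the function $v_s=\log\tilde P_{t-s}e^f$ is smooth and
bounded, and $\partial_sv=-\tilde Lv-\tilde\eps|\pa v|^2$. Therefore
\[
\frac d{ds}\int v_s\rho_s
=\int\Bigl[-\Bigl((\eps-\tilde\eps)\frac{\pa\rho_s}{\rho_s}+u\Bigr)\pa v_s
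-\tilde\eps|\pa v_s|^2\Bigr]\rho_s
\le\frac1{4\tilde\eps}\int\Bigl|(\eps-\tilde\eps)\frac{\pa\rho_s}{\rho_s}+u\Bigr|^2\rho_s .
\]
By \eqref{e:DV}, $\int v_0\,d\rho_0\le\Ent(\rho_0|\pi)+\log\int e^f\,d(\pi\tilde P_t)$.
Integrate in $s$, take the supremum over $f$, and use \eqref{e:DV} again.
\end{proof}

\begin{corollary}\label{c:smooth}
Let $\eps\le1$.
\begin{itemize}
\item[a)] We have $\Ent(P_\eps^\eps(x,\cdot)|\mu)\lesssim1+|\xi|^2+\log(1/\eps)$.
\item[b)] If $\rho_0$ is regular and $\rho_t=\rho_0P_t^\eps$, then for $t\ge0$ and
$0<s\le1$,
\[
H(t+s)\lesssim\int_t^{t+s}\bigl(I(r)+m(r)\bigr)\,dr+\log(2/s)+m(t+s).
\]
\end{itemize}
\end{corollary}
\begin{proof}
If $\pi$ has a bounded density, then
$\Ent(\rho|\mu)\le\Ent(\rho|\pi)+\log\sup\pi+\int\varphi\,d\rho$. For a) take
$\pi=Q_\eps^\eps(x,\cdot)$ and use \eqref{e:kernel} and \eqref{e:girs}. For b) take
$\pi=\rho_tQ^1_s$ and use \eqref{e:kernel} and Proposition \ref{p:change}.
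\end{proof}

The next lemma converts entropy bounds into overlap of laws.

\begin{lemma}\label{l:overlap}
If $\|\rho-\rho'\|_{TV}\le1-\theta$ with $\theta>0$, and both $\Ent(\rho|\pi)$ and
$\Ent(\rho'|\pi')$ are at most $\Lambda$, then
$\|\pi-\pi'\|_{TV}\le1-e^{-2(\Lambda+1)/\theta}$.
\end{lemma}
\begin{proof}
For a Borel set $E$ we have $\rho(E^c)+\rho'(E)\ge\theta$. If $\rho'(E)\ge\theta/2$,
then \eqref{e:set} gives $\pi'(E)\ge e^{-2(\Lambda+1)/\theta}$. Otherwise it gives
the same bound for $\pi(E^c)$. In both cases
$\pi(E)-\pi'(E)\le1-e^{-2(\Lambda+1)/\theta}$.
\end{proof}

\begin{corollary}\label{c:small}
For every $r>0$ there are $t_r,\theta_r>0$, independent of $\kappa$, such that
$\|P^1_{t_r}(x,\cdot)-P^1_{t_r}(x',\cdot)\|_{TV}\le1-\theta_r$ whenever
$|\xi|,|\xi'|\le r$.
\end{corollary}
\begin{proof}
Consider $Q^1$ first. Since $\kappa$ shifts both laws by the same vector, we may
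take $\kappa=0$. The density of $Q^1_1$ is continuous, so it is bounded below on a
product $O\times O'$ of nonempty open sets. If $t$ is large, then from every $x$
with $|\xi|\le r$ some driving path leads to $O$ at time $t$. Wiener measure has
full support, so $Q_t^1(x,O)>0$. This function of $x$ is lower semicontinuous and
hence bounded below on $\{|\xi|\le r\}$. This proves the claim for $Q^1$ with
$t_r=t+1$. It passes to $P^1$ by \eqref{e:girs} and Lemma \ref{l:overlap}.
\end{proof}

\subsection{Return from Infinity}
Without noise, some orbits climb the potential forever. A Lyapunov estimate
therefore cannot be uniform in $\eps$. It becomes uniform after integration over
the initial angle.

\begin{proposition}\label{p:return}
There are $a,b,R,\eps_0>0$ with the following property. Let $V(x)=e^{aN(\xi)}$ and
let $\zeta$ be the hitting time of $K=\{N\le R\}\times\mathbb S_1$. For
$\eps\le\eps_0$ there is a function $w\ge0$ on $S$ such that
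\[
\E_x\bigl[V(X_t);\,t<\zeta\bigr]\le e^{-bt}V(x)w(x),\qquad
\sup w\lesssim\eps^{-1/2},\qquad\sup_\xi\int w(\xi,\alpha)\,d\alpha\lesssim1 .
\]
\end{proposition}
\begin{proof}
Let $R$ be large. On $\{N\ge R-1\}$ write $\nabla\varphi=F\tau(\psi)$, where
$F=|\nabla\varphi|$ and $\psi(\xi)$ is the angle of $\nabla N$. Then $F$ is
Lipschitz, $F\ge c_0>0$, and $|\nabla\psi|\le C/R$. With
$\beta=\alpha-\psi(\xi)\in(-\pi,\pi]$ we have
\begin{equation}\label{e:polar}
\begin{gathered}
d\alpha=F\sin\beta\,dt+\sigma\,dB,\qquad
d\beta=\bigl(F\sin\beta+O(1/R)\bigr)dt+\sigma\,dB,\\
\dot N=|\nabla N|(\cos\beta+\kappa\cos\psi).
\end{gathered}
\end{equation}

\textit{Step 1: Leaving the uphill region.} Let $\beta_0>0$ be small, and let
$\vartheta$ be the exit time from $U=\{N>R,\ |\beta|<2\beta_0\}$. Take two
solutions $X^1,X^2$ that stay in $U$ during $[0,t]$, where $t\ge1$. Suppose that
\[
\xi_0^1=\xi_0^2,\qquad\alpha_0^1-\alpha_0^2=d_0\in[0,4\beta_0),\qquad
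B^1_s-B^2_s=d_1\min(s,1),
\]
with $d_1\ge0$ and $d_0+d_1>0$. Put $\Delta=\alpha^1-\alpha^2$, lifted to $\R$, and
$y=|\xi^1-\xi^2|$. The inequalities
\begin{equation}\label{e:boot}
y\le(4/c_0)\Delta,\qquad0<\Delta\le6\beta_0
\end{equation}
hold for small positive times. As long as they hold, we have
$\beta^1-\beta^2=\Delta(1+O(1/R))$, and hence $\Delta\le5\beta_0$. Moreover
\[
\dot\Delta=F^1(\sin\beta^1-\sin\beta^2)+(F^1-F^2)\sin\beta^2+\sigma d_1\mathbf 1_{s<1}
\ge\frac{c_0}2\Delta+\sigma d_1\mathbf 1_{s<1},
\]
if $\beta_0$ and $1/R$ are small, because the second term is $O(\beta_0y)$. This
gives $y\le\int_0^s\Delta\le(2/c_0)\Delta$. By continuity \eqref{e:boot} holds on
all of $(0,t]$, and therefore
\[
(d_0+\sigma d_1)\,e^{c_0(t-1)/2}\le5\beta_0 .
\]
Take $d_1=0$. For fixed $\xi$ and fixed noise, the set of initial angles with
$\vartheta>t$ then has diameter at most $Ce^{-c_0t/2}$. Next take $d_0=0$ and write
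$B_s=\tilde B_s+B_1\min(s,1)$, where $\tilde B$ is independent of $B_1$. For fixed
$x$ and $\tilde B$, the set of values of $B_1$ with $\vartheta>t$ has diameter at
most $C\sigma^{-1}e^{-c_0t/2}$. Hence $w_0(x)=\E_xe^{c_0\vartheta/4}$ satisfies
\begin{equation}\label{e:w}
\sup w_0\lesssim\sigma^{-1},\qquad\sup_\xi\int w_0(\xi,\alpha)\,d\alpha\lesssim1 .
\end{equation}

\textit{Step 2: A supermartingale away from the uphill region.} Let
\[
g_1=e^{\cos\beta},\qquad g_2=e^{(\cos\beta-\cos2\beta_0)/\sigma},\qquad g=g_1+g_2 .
\]
We claim that $(L_\eps+b)(Vg)\le0$ on $\{N>R,\ |\beta|\ge\beta_0\}$ for a suitable
choice of the constants. Put $p_1=1$ and $p_2=1/\sigma$. By \eqref{e:polar},
\begin{equation}\label{e:Lg}
\frac{(L_\eps+b)(Vg_i)}{Vg_i}\le b+a\dot N-p_i\bigl(c_0\sin^2\beta-C/R\bigr)
+\eps(p_i^2+p_i).
\end{equation}
Split the angles $|\beta|\ge\beta_0$ into the part $\mathcal A_1$ where
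$\cos\beta>-(1+\kappa_1)/2$ and the remaining part $\mathcal A_2$. On $\mathcal A_1$
we have $\sin^2\beta\ge s_0>0$ and $\dot N\le2$. On $\mathcal A_2$ we have
$\dot N\le-n_0(1-\kappa_1)/2$. Choose
\[
a=\min(c_0s_0/6,\,c_0/12),\qquad b=an_0(1-\kappa_1)/8,
\]
then $R$ large, and then $\eps_0$ small. For $i=1$ the right side of \eqref{e:Lg}
is at most $-b$ on both parts. For $i=2$ it is negative on $\mathcal A_1$. On
$\mathcal A_2$ it is at most $C/\sigma$, while $g_2\le e^{-1/(2\sigma)}$ there, so
this contribution is absorbed by $-bg_1$. The claim follows. Note also that
$g\ge1/e$ everywhere, that $g\le4$ for $|\beta|\ge2\beta_0$, and that
$g(\pm\beta_0)\ge e^{c_1/\sigma}$ with $c_1=\cos\beta_0-\cos2\beta_0>0$.

\textit{Step 3: Alternation.} Let $x\notin K$ and $t>0$, and put
$\bar t=t\wedge\zeta$ and $Y_s=e^{bs}V(X_s)$. Let $u_0=0$. Let $u_{2i+1}$ be the
first time from $u_{2i}$ on at which $X\notin U$, and let $u_{2i+2}$ be the first
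time from $u_{2i+1}$ on at which $|\beta|\le\beta_0$. All these times are truncated
at $\bar t$. By continuity, $u_i=\bar t$ for large $i$.

Put $y_i=\E_x[Y_{u_{2i}};u_{2i}<\bar t\,]$, $\Lambda_0=w_0(x)$, and
$\Lambda_i=\sup w_0$ for $i\ge1$. Since $\log Y$ grows at rate at most
$b+2a\le c_0/4$, the strong Markov property gives
$\E_x[Y_{u_{2i+1}};u_{2i}<\bar t\,]\le\Lambda_iy_i$. On $\{u_{2i+1}<\bar t\,\}$ we
have $|\beta_{u_{2i+1}}|\ge2\beta_0$, so Step 2 gives
\[
\E_x\bigl[Y_{u_{2i+2}}\,g(\beta_{u_{2i+2}});\,u_{2i+1}<\bar t\,\bigr]\le4\Lambda_iy_i .
\]
It follows that
\[
y_{i+1}\le4e^{-c_1/\sigma}\Lambda_iy_i,\qquad
\E_x\bigl[Y_{\bar t}\,;\,u_{2i}<\bar t=u_{2i+2}\bigr]\le(1+4e)\Lambda_iy_i .
\]
By \eqref{e:w}, $4e^{-c_1/\sigma}\sup w_0\le1/2$ if $\eps_0$ is small. Summation
over $i$ yields $\E_xY_{\bar t}\le2(1+4e)w_0(x)V(x)$. Take $w=2(1+4e)w_0$.
\end{proof}

\begin{corollary}\label{c:moments}
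Let $\eps\le\eps_0$, $\rho_t=\rho_0P_t^\eps$ and $G(t)=\int V\,d\rho_t$. Then
\begin{equation}\label{e:G1}
G(t)\le C_0\,\eps^{-1/2}\bigl(e^{-bt}G(0)+1\bigr).
\end{equation}
If $\rho_0$ is regular, then also
\begin{equation}\label{e:G2}
G(t)\lesssim1+\eps^{-1/2}e^{-bt}G(0)+\sum_{1\le n\le t}e^{-bn}\sqrt{I(t-n)} .
\end{equation}
\end{corollary}
\begin{proof}
Let $K'=\{N\le R+2\}\times\mathbb S_1$. Suppose that the last visit to $K$ during
$[0,t]$ lies in $[t-n-1,t-n)$ for an integer $n\ge1$. Then $X_{t-n}\in K'$, and $X$
avoids $K$ during $[t-n,t]$. If the last visit lies in $[t-1,t]$, then $X_t\in K'$.
Proposition \ref{p:return} and the Markov property therefore give
\[
G(t)\lesssim1+e^{-bt}\int Vw\,d\rho_0+\sum_{1\le n\le t}e^{-bn}\int_{K'}w\,d\rho_{t-n}.
\]
The bound on $\sup w$ implies \eqref{e:G1}. For \eqref{e:G2} we also use the bound
on $\int w\,d\alpha$, together with
$\int\sup_\alpha\rho_s\,d\xi\le1+\int|\pa\rho_s|\,dx\le1+\sqrt{I(s)}$.
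\end{proof}

\section{Geometric Ergodicity}\label{s:geom}
The central estimate is a lower bound for the overlap of two transition
probabilities. We keep the notation $V=e^{aN}$ and decrease $\eps_0$ when
necessary.

\begin{proposition}\label{p:doeblin}
There is $C_1$ such that for $\eps\le\eps_0$, $T\ge C_1/\eps$, and all $x,x'\in S$
with $V(x),V(x')\le\eps^{-3/4}$,
\[
\|P_T^\eps(x,\cdot)-P_T^\eps(x',\cdot)\|_{TV}\le1-e^{-C_1(1+\kappa/\eps)} .
\]
\end{proposition}

We postpone its proof and first derive the main result from it.

\begin{theorem}\label{t:main}
Assume A) and let $\kappa_1<1$. There are $\sigma_0,c,C>0$ such that for
$0<\sigma\le\sigma_0$ and $0\le\kappa\le\kappa_1$ the process \eqref{sde} has a
unique invariant law $\nu$, and for all $x=(\xi,\alpha)\in S$ and $t\ge0$,
\[
\|P_t(x,\cdot)-\nu\|_{TV}\le3\exp\bigl(-\lambda_*(t-C|\xi|)\bigr),\qquad
\lambda_*=c\,\sigma^2e^{-C\kappa/\sigma^2}.
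\]
\end{theorem}
\begin{proof}
We follow \cite{HM} and keep track of the constants. Put $T=C_1/\eps$,
$\delta=e^{-C_1(1+\kappa/\eps)}$, $C_\eps=C_0\eps^{-1/2}$ and
$\eta=\delta/(4C_\eps)$. For small $\eps$ we have $8C_\eps\le\eps^{-3/4}$, and
\eqref{e:G1} gives $P_TV\le V/4+C_\eps$. On the laws that integrate $V$ consider
the complete metric
\[
d(\rho,\rho')=\int(\tfrac12+\eta V)\,d|\rho-\rho'|\ \ge\ \|\rho-\rho'\|_{TV}.
\]
Let $x\ne x'$ and $v=V(x)+V(x')$. The point masses at $x$ and $x'$ have distance
$1+\eta v$. If $v\ge8C_\eps$, then $\eta v\ge2\delta$ and
\[
d\bigl(P_T(x,\cdot),P_T(x',\cdot)\bigr)\le1+\eta v/2\le(1-\delta/3)(1+\eta v).
\]
If $v<8C_\eps$, Proposition \ref{p:doeblin} gives
\[
d\bigl(P_T(x,\cdot),P_T(x',\cdot)\bigr)\le1-\delta+\eta(v/4+2C_\eps)
\le(1-\delta/2)(1+\eta v).
\]
Integrating $x$ and $x'$ against the positive and negative parts of $\rho-\rho'$,
we see that $P_T$ contracts $d$ by the factor $1-\delta/3$. Its fixed point $\nu$
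satisfies $\int V\,d\nu\le4C_\eps/3$. It is invariant under every $P_t$, because
$\nu P_t$ is also a fixed point.

With $t_0=aN(\xi)/b$, the bound \eqref{e:G1} gives $P_{t_0}V(x)\le2C_\eps$. Hence
$d(P_{t_0}(x,\cdot),\nu)\le2$, and
$\|P_{t_0+nT}(x,\cdot)-\nu\|_{TV}\le2e^{-n\delta/3}$ for all $n\ge0$. The left side
is nonincreasing in time, so the assertion follows with $\lambda_*=\delta/(3T)$.
Convergence from every starting point implies uniqueness.
\end{proof}

\subsection{Proof of Proposition \ref{p:doeblin}}
We first consider one stretch of time with a constant noise level $\eps'$. The
following lemma shows that the entropy drops to a level that is only logarithmic in
$\kappa/\eps'$.

\begin{lemma}\label{l:stage}
There is $C_2$ with the following property. Let $\eps'\le\eps_0$ and $h\ge1$, and
put
\[
q=1+\frac\kappa{\eps'},\qquad D=\frac1{h(\kappa+\eps')}+\log^2\frac1{\eps'} .
\]
Let $\rho_0$ be regular and $\rho_t=\rho_0P_t^{\eps'}$. If $H(0)\le h$ and
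$G(0)\le1/\eps'$, then
\[
G(D)\le\frac1{2\eps'},\qquad H(D)\le C_2\log^3(2qh),\qquad
\eps'\int_0^DI\,dt\le h+C_2\log^3(2qh).
\]
\end{lemma}
\begin{proof}
Let $\ell=\log(1/\eps')$ and $t_*=2\ell/b$. For small $\eps_0$ we have
$D\ge\ell^2\ge2(t_*+1)$. By \eqref{e:G1}, $G(D)\le2C_0(\eps')^{-1/2}\le1/(2\eps')$,
and $G(t)\lesssim(\eps')^{-3/2}$ for all $t$. Put
\[
\bar I=2+\frac1D\int_0^DI\,dt,
\]
which is finite by Proposition \ref{p:balance}. Integrating \eqref{e:G2} gives
$\int_{t_*}^DG\,dt\lesssim D\sqrt{\bar I}$. The function $(2+\log r)^2$ is concave
for $r\ge1$. Jensen's inequality, applied first in space and then in time, gives
$m\lesssim(2+\log G)^2$ and
\begin{equation}\label{e:m}
\int_{t_*}^Dm\,dt\lesssim D\log^2\bar I .
\end{equation}
On $[0,t_*]$ we have $m\lesssim\ell^2$. Since
$\int|\nabla\varphi|\rho_t\lesssim\sqrt{m(t)}$, it follows that
\begin{equation}\label{e:prod}
\kappa\int_0^D\!\!\int|\nabla\varphi|\,\rho_t\,dx\,dt
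\lesssim\kappa(\ell^2+D\log\bar I)\lesssim\kappa D\log\bar I .
\end{equation}
Proposition \ref{p:balance} and $H\ge0$ now give
$\eps'\int_0^DI\,dt\le h+C\kappa D\log\bar I$. Hence
$\bar I\le2+qh^2+Cq\log\bar I$, and therefore $\log\bar I\lesssim\log(2qh)$.

If $\kappa>0$, then $\ell\le\log(1/\kappa)+\log q$. Thus in all cases
$\kappa D\le1+\kappa\ell^2\lesssim\log^2(2q)$, and \eqref{e:prod} is at most
$C\log^3(2qh)$. This proves the bound on $\int I\,dt$.

Finally, apply Corollary \ref{c:smooth} b) with $s=1/\bar I$ and average over
$t\in[t_*,D-1]$. By \eqref{e:m} there is a time $t'\le D$ with
$H(t')\lesssim\log^2\bar I$. By Proposition \ref{p:balance}, $H(D)$ exceeds $H(t')$
by at most the left side of \eqref{e:prod}.
\end{proof}

Choose $C_3$ so large that the function $h_*(q)=C_3\log^3(2q)$, $q\ge1$, satisfies
$h_*\ge1$ and
\begin{equation}\label{e:eighth}
C_2\log^3(2qh)\le h/8\qquad\text{whenever }h\ge h_*(q).
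\end{equation}
This is possible because $\log^3(2qh)\le4\log^3(2q)+4\log^3h$.

Put $k=\kappa+\eps$ and let $V(x)\le\eps^{-3/4}$. We let $\delta_x$ evolve with a
piecewise constant noise level $\eps'\ge\eps$, and call the resulting law $\rho_t$.
By Proposition \ref{p:change}, during a stretch with noise level $\eps'$ the
\emph{cost} $\Ent(\rho_t|P_t^\eps(x,\cdot))$ increases by at most
\begin{equation}\label{e:cost}
\frac{(\eps'-\eps)^2}{4\eps}\int I\,dt\le\frac{\eps'}{4\eps}\cdot\eps'\!\int I\,dt .
\end{equation}
The stretches in Steps 1 and 2 will not depend on $x$.

\medskip
\textit{Step 1: The true noise.} Let $q_0=1+\kappa/\eps$, and run the process with
noise $\eps$ for time $\eps$. The resulting law is regular and has $G\le1/\eps$.
Since $|\xi|\lesssim\log(1/\eps)$, Corollary \ref{c:smooth} a) gives
$H\le h_0:=C\log^2(1/\eps)$. Apply Lemma \ref{l:stage} with $\eps'=\eps$ and
$h=h_0,\,h_0/8,\,h_0/64,\dots$, for as long as $h\ge h_*(q_0)$. By \eqref{e:eighth}
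each application provides the hypotheses of the next. We end with $H\le h_*(q_0)$
and $G\le1/\eps$. The sum of the reciprocals of the values of $h$ is bounded, so
this takes time $\lesssim1/k+\log^3(1/\eps)\lesssim1/\eps$. The cost is zero.

\medskip
\textit{Step 2: Raising the noise.} Let $\eps_j=2^j\eps$ and
$q_j=1+\kappa/\eps_j$, except that the index $0$ in $\eps_0$ keeps its meaning from
Proposition \ref{p:return}; to avoid this clash we write $e_j=2^j\eps$ and
$q_j=1+\kappa/e_j$ from now on. Let $J\ge0$ be the largest index with
$e_J\le\min(k,\eps_0)$. For $j=0,\dots,J$ apply Lemma \ref{l:stage} with
$\eps'=e_j$ and $h=h_*(q_j)$. This is allowed: after the $j$-th stretch we have
$G\le1/e_{j+1}$ and, since $q_j\le2q_{j+1}$,
\[
H\le h_*(q_j)/8\le h_*(q_{j+1}).
\]
By \eqref{e:cost} and \eqref{e:eighth} the total cost is at most
\[
\sum_{j=0}^J\frac{e_j}\eps\,h_*(q_j)
\lesssim\sum_{j=0}^J\frac{e_j}\eps\log^3\frac{4k}{e_j}\lesssim\frac k\eps .
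\]
Since $J+1\lesssim\min(k/\eps,\log(1/\eps))$, the time used is at most
$(J+1)(1/k+\log^2(1/\eps))\lesssim1/\eps$. Finally $q_J\le3+2/\eps_0$, so that at
the end of this step $H\lesssim1$.

\medskip
\textit{Step 3: Overlap.} Carry out Steps 1 and 2 for both $x$ and $x'$, and reset
the clock. We have two regular laws $\rho_0,\rho'_0$ whose entropies with respect
to $\mu$ are bounded by a constant. Continue with the noise level
$\eps'=\min(1,Mk)$, where $M\ge1$ is chosen below. Until then, constants do not
depend on $M$.

Since $\mu$ has an exponential moment, \eqref{e:DV} gives
$\int(|\xi|+|\nabla\varphi|)\,d\rho_t\lesssim1+H(t)$. By Proposition
\ref{p:balance} and Gronwall's lemma,
\[
1+H(t)\lesssim e^{C\kappa t},\qquad\eps'\int_0^tI\,ds\lesssim e^{C\kappa t},
\]
and the same holds for $\rho'$. In particular there is a constant $r$ such that
$\rho_s$ and $\rho_s'$ both give mass at least $1/2$ to $\{|\xi|\le r\}$ for all
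$s\le1/k$. By Corollary \ref{c:small},
\begin{equation}\label{e:ref}
\|\rho_sP^1_{t_r}-\rho'_sP^1_{t_r}\|_{TV}\le1-\theta_r/4\qquad(0\le s\le1/k).
\end{equation}
With $I'$ denoting the Fisher information of $\rho'$, we also have
\begin{equation}\label{e:last}
\eps'\int_0^{1/k+t_r}(I+I')\,dt\lesssim1 .
\end{equation}
If $\eps'=1$, take $s=0$, so that $\rho_{s+t_r}=\rho_sP^1_{t_r}$ and likewise for
$\rho'$. If $\eps'=Mk$, averaging in \eqref{e:last} yields $s\in[0,1/k]$ with
$\int_s^{s+t_r}(I+I')\,dt\lesssim1/M$. Proposition \ref{p:change} with
$\tilde\eps=1$ and Pinsker's inequality then give
\[
\|\rho_{s+t_r}-\rho_sP^1_{t_r}\|_{TV}+\|\rho'_{s+t_r}-\rho'_sP^1_{t_r}\|_{TV}
\lesssim M^{-1/2}.
\]
Fix $M$ so large that the left side is at most $\theta_r/8$. In both cases
\eqref{e:ref} implies
\[
\|\rho_{s+t_r}-\rho'_{s+t_r}\|_{TV}\le1-\theta_r/8 .
\]
By \eqref{e:cost} and \eqref{e:last}, the cost of this step is
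$\lesssim\eps'/\eps\lesssim k/\eps$.

\medskip
We have found a time $T'\lesssim1/\eps$ and two laws at distance at most
$1-\theta_r/8$ from each other, whose entropies with respect to
$P^\eps_{T'}(x,\cdot)$ and $P^\eps_{T'}(x',\cdot)$, respectively, are
$\lesssim k/\eps=1+\kappa/\eps$. Lemma \ref{l:overlap} gives the assertion at time
$T'$. It extends to all later times because the total variation distance does not
increase. \qed

\section{Optimality of the Rate}\label{s:slow}
We now show that the dependence on $\kappa$ and $\sigma$ in Theorem \ref{t:main}
cannot be improved under A).

\begin{theorem}\label{t:slow}
Let $\varphi_0$ be a radial potential satisfying A). There are potentials
$\varphi$, equal to $\varphi_0$ outside a fixed compact set and arbitrarily close
to it in $C^\infty$, with the following property. For some $x_\pm\in S$ and
$c,\kappa_0>0$, and for all $\kappa\in[0,\kappa_0]$ and $\sigma>0$,
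\[
\|P_t(x_+,\cdot)-P_t(x_-,\cdot)\|_{TV}\ge\frac34\qquad\text{for }
t\le c\,\sigma^{-2}e^{c\kappa/\sigma^2}.
\]
\end{theorem}

Together with Theorem \ref{t:main}, this shows that for these potentials and for
all small $\kappa$ and $\sigma$,
\[
c\,\sigma^{-2}e^{c\kappa/\sigma^2}\le\max_\pm T_{\rm mix}(x_\pm)\le
C\sigma^{-2}e^{C\kappa/\sigma^2}.
\]
The proof rests on the following exit estimate.

\begin{lemma}\label{l:barrier}
Let $O\subset S$ be open and bounded, and let $\eta,M>0$ and $d\ge0$. Let $y$ be
smooth near $\overline O$, with $y<\eta$ in $O$ and $y=\eta$ on $\partial O$.
Suppose that $|\pa y|,|\pa^2y|\le M$ in $O$, and that $Zy\le-d$ on
$O\cap\{y\ge-\eta\}$. If $x\in O$ and $y(x)\le-\eta$, then
\[
\Pb_x(X\text{ leaves }O\text{ by time }t)\le C\eps t\,e^{-cd/\eps},
\]
where $c,C>0$ depend only on $\eta$ and $M$.
\end{lemma}
\begin{proof}
Let $\omega$ be smooth and nondecreasing, with $\omega=0$ on $(-\infty,-\eta]$ and
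$\omega=1$ on $[0,\infty)$. Put $p=d/(4\eps M^2)$ and
$\Psi(r)=\omega(r)e^{p(r-\eta)}$. Then $\Psi'\ge0$ and
$\Psi''\le2p\Psi'+\|\omega''\|_\infty e^{-p\eta}$. Hence in $O$,
\[
L_\eps\Psi(y)\le(\eps M-d/2)\Psi'(y)+\eps M^2\|\omega''\|_\infty e^{-p\eta}.
\]
If $d\ge2\eps M$, the first term is nonpositive. Otherwise $p\le1/(2M)$, and the
first term is at most $C\eps e^{-p\eta}$. Since $\Psi(y)\ge0$ vanishes at $x$ and
equals $1$ on $\partial O$, Dynkin's formula proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{t:slow}}
Write $Z=Z_0+\kappa\partial_1$. The flow $\phi_t$ of $Z_0$ preserves $\mu$. Along
it $\frac d{dt}(e^{-\varphi}\tau)=\nabla e^{-\varphi}$, so its orbits are the
geodesics of the metric $e^{-2\varphi}|d\xi|^2$, parametrized by Euclidean length.

\medskip
\textit{Step 1: The radial potential.} Let $r=|\xi|$, and let $\beta$ be the angle
from $\xi$ to $\tau$. For the potential $\varphi_0$ we have $\dot r=\cos\beta$ and
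$\dot\beta=(\varphi_0'(r)-1/r)\sin\beta$. Thus $J_0=re^{-\varphi_0(r)}\sin\beta$ is
conserved. The function $re^{-\varphi_0(r)}$ attains its maximum $J_*$ at some
$r_0>0$. There $\varphi_0'(r_0)=1/r_0$ and $1+r_0^2\varphi_0''(r_0)\ge0$. After an
arbitrarily small radial perturbation near $r_0$ that leaves $\varphi_0(r_0)$ and
$\varphi_0'(r_0)$ unchanged, we may assume that
\[
\Omega=\bigl(1+r_0^2\varphi_0''(r_0)\bigr)^{1/2}
\]
is positive and irrational.

The circle $r=r_0$, traversed in either direction, gives two periodic orbits, on
which $\pm J_0$ has a strict local maximum. For small $s>0$ they are surrounded by
disjoint invariant solid tori on which $\pm J_0\ge J_*-s$. On the boundary tori the
flow is conjugate to a linear flow. The ratio of its radial to its angular
frequency is continuous in $s$ and tends to $\Omega$ as $s\to0$. Hence this ratio
is irrational for some arbitrarily small values of $s$, and for these values the
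boundary tori are uniquely ergodic.

\medskip
\textit{Step 2: A conformal deformation.} Identify $\R^2$ with $\mathbb C$, and let
$f(z)=z+\delta z^2$ with $\delta>0$ small. On a disc containing the circle in its
interior define $\varphi$ by
\[
\varphi(f(z))=\varphi_0(z)+\log|f'(z)|,
\]
and join it to $\varphi_0$ outside a larger disc with a fixed cutoff function. Then
$\varphi\to\varphi_0$ in $C^\infty$ as $\delta\to0$. Near the circle, $f$ is an
isometry from $e^{-2\varphi_0}|dz|^2$ to $e^{-2\varphi}|d\xi|^2$. So the map
$(z,\alpha)\mapsto(f(z),\alpha+\arg f'(z))$ takes orbits for $\varphi_0$ to orbits
for $\varphi$, up to a smooth change of time. It takes $J_0$ to a local first
integral $J$ of $Z_0$, and the solid tori to invariant solid tori $U_\pm(s)$. A
change of time does not affect unique ergodicity.

Let $\gamma$ be the image of the circle under $f$. In complex notation, for
$|z|=r_0$,
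\[
\nabla\varphi(f(z))\,|f'(z)|=\frac{f'}{|f'|}\Bigl(\frac z{r_0^2}
+\overline{f''/f'}\Bigr)
=\frac z{r_0^2}+\delta\,\frac{z^2-|z|^2}{r_0^2}+2\delta+O(\delta^2).
\]
Integration over the circle gives
\begin{equation}\label{e:positive}
\oint_\gamma\partial_1\varphi\,|d\xi|=2\pi r_0\delta+O(\delta^2)>0 .
\end{equation}
From now on $\delta$ is fixed.

\medskip
\textit{Step 3: The belt pushes inwards.} We treat $U_+$. The argument for $U_-$ is
the same, with $-J$ in place of $J$. The normalized restrictions of $\mu$ to
$U_+(s)$ are invariant under $\phi_t$. As $s\to0$ they therefore converge to the
unique invariant law on the central periodic orbit, which is normalized arc length.
By \eqref{e:positive} we can fix a small $s$ such that
$\int_{U_+(s)}\partial_1\varphi\,d\mu>0$ and $\Gamma=\partial U_+(s)$ is uniquely
ergodic.

The invariant law on $\Gamma$ is proportional to $e^{-\varphi}|\nabla J|^{-1}$
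times surface measure, and the outer normal is $-\nabla J/|\nabla J|$. By the
divergence theorem,
\[
\int_\Gamma\partial_1J\,\frac{e^{-\varphi}}{|\nabla J|}
=-\int_{U_+(s)}\partial_1e^{-\varphi}\,dx=\int_{U_+(s)}\partial_1\varphi\,d\mu>0 .
\]
By unique ergodicity, time averages of $\partial_1J$ converge uniformly on $\Gamma$
to a positive number. By continuity there are $T,c_2>0$ and $\eta\in(0,s/3)$ such
that
\[
\frac1T\int_0^T(\partial_1J)\circ\phi_t\,dt\ge2c_2\qquad\text{on }
\Sigma=\{|J-J_*+s|\le2\eta\}\cap U_+(2s).
\]
On $U_+(2s)$ define
\[
\chi=\frac1T\int_0^T(T-t)\,(\partial_1J)\circ\phi_t\,dt,\qquad
y=J_*-s-J-\kappa\chi .
\]
We have $Z_0\chi+\partial_1J=\frac1T\int_0^T(\partial_1J)\circ\phi_t\,dt$ and
$Z_0J=0$. For small $\kappa$ it follows that
\[
Zy=-\kappa(\partial_1J+Z_0\chi)-\kappa^2\partial_1\chi\le-c_2\kappa
\qquad\text{on }\Sigma .
\]
For small $\kappa$ we also have $\{|y|\le\eta\}\subset\Sigma$, the set
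$O_+=\{y<\eta\}$ has its closure in the interior of $U_+(2s)$, and $y\le-\eta$ at a
fixed point $x_+$ of the central orbit. Lemma \ref{l:barrier} applies with
$d=c_2\kappa$, and with $\eta$ and $M$ independent of $\kappa$. The sets $O_+$ and
$O_-$ are disjoint, so
\[
\|P_t(x_+,\cdot)-P_t(x_-,\cdot)\|_{TV}\ge1-C\eps t\,e^{-c\kappa/\eps}.
\]
This proves the theorem. \qed

\subsection{An Open Set of Potentials}
The first integral $J$ was needed only to make the estimate uniform in $\kappa$.
For a fixed belt speed, exponentially slow mixing follows from a condition that is
open in the $C^2$ topology. The potentials constructed above satisfy it.

\begin{proposition}\label{p:open}
Suppose that $Z_0$ has a periodic orbit whose two nontrivial Floquet multipliers
are not real, and along which $\oint\partial_1\varphi\,dt>0$. Then for every
sufficiently small $\kappa>0$ there are $x_\pm\in S$ and $c>0$ such that, for all
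$\sigma>0$,
\[
\|P_t(x_+,\cdot)-P_t(x_-,\cdot)\|_{TV}\ge\frac34\qquad\text{for }
t\le c\,\sigma^{-2}e^{c/\sigma^2}.
\]
\end{proposition}
\begin{proof}
The reversed orbit $(\xi_{-t},\alpha_{-t}+\pi)$ has the same two properties. It is
a different orbit, since otherwise we would have $\alpha=\alpha+\pi$ at some time.
By the implicit function theorem both orbits persist for small $\kappa$, with
complex conjugate multipliers. Since
$\operatorname{div}Z=Z\varphi-\kappa\partial_1\varphi$, the product of the two
multipliers is $\exp(-\kappa\oint\partial_1\varphi\,dt)<1$. So both orbits are
exponentially attracting.

Near either orbit let $y_0$ be the integral over $[0,T]$, along the flow of $Z$, of
the squared distance to that orbit. For large $T$ this is a smooth function near
the orbit, which vanishes exactly on the orbit and satisfies $Zy_0<0$ off it. Apply
Lemma \ref{l:barrier} to $y=y_0-2\eta$ with $\eta$ small.
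\end{proof}

\begin{remark}
The two theorems determine the worst case within the class A), up to the constants.
They do not give the mixing time of each individual potential. For an exactly radial
potential the integral in \eqref{e:positive} vanishes, and we do not know whether
$\varphi=|\xi|^2/2$ mixes exponentially slowly at small belt speeds. Also, the
results of this section concern mixing times rather than eigenvalues. They show
that any bound $\|P_t(x_\pm,\cdot)-\nu\|_{TV}\le Me^{-\lambda t}$ forces
$\lambda\le C\sigma^2e^{-c\kappa/\sigma^2}\log(4M)$ for the potentials of Theorem
\ref{t:slow}.
\end{remark}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
We state the standard facts used above.

\emph{Relative entropy} (see \cite[Section 1.4]{DE}). For laws $\rho,\pi$ on $S$,
\begin{equation}\label{e:DV}
\Ent(\rho|\pi)=\sup_f\Bigl(\int f\,d\rho-\log\int e^f\,d\pi\Bigr).
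\end{equation}
The supremum may be taken over bounded measurable functions or, by approximation,
over $C_c^\infty(S)$. The choice $f=\mathbf 1_E\log(1/\pi(E))$ gives
\begin{equation}\label{e:set}
\Ent(\rho|\pi)\ge\rho(E)\log\frac1{\pi(E)}-\log2 .
\end{equation}
Pinsker's inequality states that $2\|\rho-\pi\|_{TV}^2\le\Ent(\rho|\pi)$.

\emph{Transition densities} (see \cite[Corollary 3.25]{KS}). Let a diffusion on
$\R^d$ have smooth coefficients that are bounded together with all their
derivatives, and let it satisfy the parabolic H\"ormander condition uniformly. Then
it has a smooth transition density, which for $t\le1$ is bounded by a negative
power of $t$, with Gaussian decay away from the starting point. We apply this to
$Q^1$, lifted to $\R^3$. The substitution $(t,\xi)\mapsto(\eps t,\eps\xi)$ turns
$Q^\eps$ into $Q^1$. So there are absolute constants $C,n$ such that the density of
$Q^\eps_t$ satisfies
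\begin{equation}\label{e:kernel}
\sup_{x,x'}q_t^\eps(x,x')\le C(\eps t)^{-n}\qquad(0<\eps,t\le1).
\end{equation}

\emph{Girsanov's theorem.} The processes with kernels $P^\eps$ and $Q^\eps$ differ
by a drift in the direction of the noise, which is bounded on bounded time
intervals. Hence
\begin{equation}\label{e:girs}
\max\Bigl\{\Ent\bigl(P^\eps_t(x,\cdot)\,|\,Q^\eps_t(x,\cdot)\bigr),\
\Ent\bigl(Q^\eps_t(x,\cdot)\,|\,P^\eps_t(x,\cdot)\bigr)\Bigr\}
\le\frac t{4\eps}\sup_{|\xi'-\xi|\le2t}|\nabla\varphi(\xi')|^2 .
\end{equation}

\end{document}
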